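# A selective counterexample to the Category Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow, Figueroa-Sierra, Guzmán and Hrušák refuted the Category Dichotomy for arbitrary ideals by constructing, in ZFC, a tight weakly selective ideal. We construct in ZFC a tight ideal that is selective, and even $+$-Ramsey. No restriction of it is Katětov above any tall analytic or coanalytic ideal. The construction also shows that the dichotomy for projective ideals has the consistency strength of an inaccessible cardinal. Finally, we show that "tight" cannot be strengthened to "$\omega$-hitting", and we answer the two questions of those authors about $\omega$-hitting ideals.

## 1. Introduction

### Definitions

Ideals are proper, live on countably infinite sets, and contain all finite sets. We write $\mathcal I^+$ for the positive sets (those not in $\mathcal I$) and $\mathcal I^*$ for the dual filter. A *restriction* of $\mathcal I$ is an ideal $\mathcal I|X=\mathcal I\cap\mathcal P(X)$ with $X\in\mathcal I^+$.

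We write $\mathcal J\le_K\mathcal I$ if there is a map $f:\bigcup\mathcal I\to\bigcup\mathcal J$ with $f^{-1}[A]\in\mathcal I$ for all $A\in\mathcal J$. The ideal $\mathsf{nwd}$ consists of the nowhere dense subsets of $\mathbb Q$. The ideal $\mathcal{ED}$ on $\omega^2$ is generated by the columns and the graphs of functions, and $\mathcal{ED}_{\rm fin}$ is its restriction to $\Delta=\{(n,m):m\le n\}$.

An ideal $\mathcal I$ is:

- *tall* if every infinite set has an infinite subset in $\mathcal I$;
- *tight* if for any positive sets $X_n$ ($n\in\omega$), some $A\in\mathcal I$ has infinite intersection with every $X_n$;
- *$\omega$-hitting* if the same holds for arbitrary infinite sets $X_n$;
- *weakly selective* (respectively $Q^+$) if every partition of a positive set into members of $\mathcal I$ (respectively finite sets) has a positive partial selector;
- *selective* if, identifying the underlying set with $\omega$, for all positive $X_0\supseteq X_1\supseteq\cdots$ there is a positive $Y\subseteq X_0$ with $Y\setminus(n+1)\subseteq X_n$ for all $n\in Y$;
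- *$+$-Ramsey* if every nonempty tree $S$ of finite sequences, all of whose successor sets $\operatorname{succ}_S(s)=\{x:s^\frown x\in S\}$ are positive, has a branch with positive range.

The following implications are standard:
$$+\text{-Ramsey}\Rightarrow\text{selective}\Rightarrow\text{weakly selective}\Rightarrow Q^+,$$
$$\omega\text{-hitting}\Rightarrow\text{tight}\Rightarrow\mathcal I\not\le_K\mathsf{nwd}.$$
Moreover, $\mathcal I$ is weakly selective if and only if no restriction of it is Katětov above $\mathcal{ED}$ (see [DFGH]).

An ideal $\mathcal I$ satisfies the **Category Dichotomy** if $\mathcal I\le_K\mathsf{nwd}$ or some restriction of $\mathcal I$ is Katětov above $\mathcal{ED}$.

### Previous results

Hrušák [H] proved the dichotomy for Borel ideals. Guzmán and Navarro [GN] proved it for analytic ideals, and for all ideals in Solovay's model. Figueroa-Sierra, Guzmán, Hrušák and Kwela [FGHK] proved it for coanalytic ideals and showed that a $\Delta^1_2$ counterexample is consistent.

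The main theorem of [DFGH] is that, in ZFC, there is a tight weakly selective ideal. The example is the ideal of nowhere dense sets of a countable Fréchet space constructed by Dow. It is not selective, and it lies above a tall analytic ideal (Remark 5).

To my knowledge, tight selective ideals were previously known only under additional hypotheses. Examples are the duals of Ramsey ultrafilters and the ideals generated by tight MAD families. The latter exist, for instance, if $\mathfrak b=\mathfrak c$ [HG] or $\mathfrak d=\omega_1$ [R].

It is also proved in [DFGH] that in the Laver model every tall P-ideal is Katětov above $\mathcal{ED}_{\rm fin}$. The authors ask whether this extends to $\omega$-hitting ideals, and whether the Category Dichotomy for $\omega$-hitting ideals is consistent.

### New results

**Theorem A (ZFC).** *There is a $+$-Ramsey ideal $\mathcal I$, together with sets $N_\alpha\in\mathcal I$ ($\alpha<\omega_1$), such that every positive set has infinite intersection with all but countably many $N_\alpha$. In particular:*

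1. *$\mathcal I$ is tight and selective;*
2. *no restriction of $\mathcal I$ is Katětov below $\mathsf{nwd}$;*
3. *no restriction of $\mathcal I$ is Katětov above any tall analytic or coanalytic ideal.*

Thus the dichotomy fails in ZFC even if $\mathcal{ED}$ is replaced by the whole class of tall analytic and coanalytic ideals.

The construction needs only an Aronszajn tree. This gives the next result.

**Theorem B.** *The following are equivalent in ZFC.*

1. *$\omega_1^{L[a]}<\omega_1$ for every $a\subseteq\omega$.*
2. *Every $\mathbf\Sigma^1_2$ ideal and every $\mathbf\Pi^1_2$ ideal satisfies the Category Dichotomy.*
3. *No $\mathbf\Pi^1_2$ ideal is both tight and $+$-Ramsey.*

*Each of the theories "ZFC + all projective ideals satisfy the dichotomy" and "ZF + DC + all ideals satisfy the dichotomy" is equiconsistent with ZFC plus an inaccessible cardinal.*

The upper bound on the consistency strength is from [GN], and (1)⇒(2) is a local version of that result. The lower bound comes from our construction.

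**Theorem C.** *In the Laver model:*

1. *No $\omega$-hitting ideal is $Q^+$. Hence all $\omega$-hitting ideals satisfy the Category Dichotomy.*
2. *Some $\omega$-hitting ideal is not Katětov above $\mathcal{ED}_{\rm fin}$.*

This answers the first question above negatively and the second positively. It also shows that the ideal in Theorem A cannot be made $\omega$-hitting in ZFC.

We do not settle Steprāns' problem of whether a counterexample generated by a MAD family exists in ZFC.

## 2. Proof of Theorem A

### An Aronszajn tree of compact sets

Write $=^*$ for equality at all but finitely many arguments. Fix injections $e_\alpha:\alpha\to\omega$ ($\alpha<\omega_1$) with coinfinite ranges such that
$$e_\beta{\restriction}\alpha=^*e_\alpha\qquad(\alpha<\beta).$$
These are given by the classical recursion, in which every countable sequence with these properties can be extended by one more term [K, proof of Theorem II.5.9].

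Let $T_\alpha$ be the set of injections $t:\alpha\to\omega$ with $t=^*e_\alpha$, and let $T=\bigcup_{\alpha<\omega_1}T_\alpha$, ordered by extension. The levels $T_\alpha$ are countable and nonempty, and $T$ is closed under restriction. There is no uncountable chain in $T$, since its union would inject $\omega_1$ into $\omega$.

Let $\Lambda\subseteq2^{\omega\times\omega}$ be the compact space of strict linear orders on $\omega$. For $t\in T_\alpha$ put
$$K_t=\{{\prec}\in\Lambda:\ t(\xi)\text{ is the $\prec$-least element of }\omega\setminus t[\xi]\text{ for all }\xi<\alpha\}.$$
Thus $K_t$ consists of the orders in which $t$ enumerates an initial segment. Aronszajn trees of compact sets have been used before for other purposes, notably by Todorčević (see [GM]).

**Lemma 1.** *Each $K_t$ is compact and infinite. If $s\subseteq t$, then $K_t\subseteq K_s$. If $s$ and $t$ are incomparable, then $K_s\cap K_t=\emptyset$.*

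*Proof.* The set $K_t$ is an intersection of clopen sets of the form $\{{\prec}:m\prec n\}$. It is infinite because the infinite set $\omega\setminus\operatorname{ran}t$ may be ordered arbitrarily above $\operatorname{ran}t$. The second assertion is immediate. If $s$ and $t$ first differ at $\xi$, they prescribe different least elements for $\omega\setminus s[\xi]=\omega\setminus t[\xi]$. ∎

The next lemma is a version of the standard lemma behind the specialization of Aronszajn trees [BMR].

**Lemma 2.** *Let $\delta<\omega_1$, and let $F_\alpha,G_\alpha\subseteq T_\alpha$ be finite for $\delta\le\alpha<\omega_1$. Then there are $\alpha<\beta$ such that every member of $F_\alpha$ is incomparable with every member of $G_\beta$.*

*Proof.* Suppose not. Choose an uncountable $E\subseteq[\delta,\omega_1)$ and $n$ such that $G_\beta=\{t^j_\beta:j<n\}$ for $\beta\in E$. Let $\mathcal U$ be an ultrafilter on $E$ containing all cocountable subsets of $E$.

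Fix $\alpha\ge\delta$. For every $\beta\in E$ above $\alpha$, some member of $G_\beta$ extends a member of $F_\alpha$. So there are $s_\alpha\in F_\alpha$ and $j(\alpha)<n$ with
$$\{\beta\in E:s_\alpha\subseteq t_\beta^{j(\alpha)}\}\in\mathcal U.$$
If $j(\alpha)=j(\alpha')$, then $s_\alpha$ and $s_{\alpha'}$ have a common extension and hence are comparable. Some value of $j$ is taken uncountably often. This gives an uncountable chain in $T$, a contradiction. ∎

### The ideal

The underlying set of our ideal is the countable set $\mathbb B$ of clopen subsets of $\Lambda$. For a finite $F\subseteq T_\delta$ and $U\in\mathbb B$, put $K_F=\bigcup_{t\in F}K_t$ and
$$[F,U]=\{C\in\mathbb B:C\cap K_F=U\cap K_F\}.$$
Call such a set a *$\delta$-cell*. There are countably many $\delta$-cells, and each is nonempty because $U\in[F,U]$.

Call $X\subseteq\mathbb B$ *$\delta$-dense* if it meets every $\delta$-cell. Define
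$$\mathcal I=\{X\subseteq\mathbb B:\ X\text{ is not $\delta$-dense for any }\delta<\omega_1\}.$$

If $\delta\le\alpha$ and $F\subseteq T_\alpha$ is finite, let $F{\restriction}\delta=\{t{\restriction}\delta:t\in F\}$. By Lemma 1, $[F{\restriction}\delta,U]\subseteq[F,U]$. Therefore:

$(*)$ *A $\delta$-dense set is $\alpha$-dense for every $\alpha\ge\delta$. In particular, any countably many sets outside $\mathcal I$ are $\delta$-dense for one common $\delta$.*

**Proposition 3.** *$\mathcal I$ is an ideal.*

*Proof.* Clearly $\mathcal I$ is closed under subsets and $\mathbb B\notin\mathcal I$. For $t\in T_\delta$, the clopen sets have infinitely many different traces on the infinite set $K_t$. So there are infinitely many pairwise disjoint $\delta$-cells, and all finite sets belong to $\mathcal I$.

Let $X,Y\in\mathcal I$ and $\delta<\omega_1$. We find a $\delta$-cell disjoint from $X\cup Y$. For each $\alpha\ge\delta$ choose $\alpha$-cells with
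$$[F_\alpha,U_\alpha]\cap X=\emptyset,\qquad[G_\alpha,U'_\alpha]\cap Y=\emptyset.$$
By Lemmas 1 and 2 there are $\alpha,\beta\ge\delta$ such that the compact sets $K_{F_\alpha}$ and $K_{G_\beta}$ are disjoint. Choose a clopen $C\supseteq K_{F_\alpha}$ disjoint from $K_{G_\beta}$, and put
$$U=(U_\alpha\cap C)\cup(U'_\beta\setminus C),\qquad F=(F_\alpha{\restriction}\delta)\cup(G_\beta{\restriction}\delta).$$
Then $U$ agrees with $U_\alpha$ on $K_{F_\alpha}$ and with $U'_\beta$ on $K_{G_\beta}$. Also $K_F\supseteq K_{F_\alpha}\cup K_{G_\beta}$. Hence
$$[F,U]\subseteq[F_\alpha,U_\alpha]\cap[G_\beta,U'_\beta],$$
and this $\delta$-cell misses $X\cup Y$. ∎

**The ideal is $+$-Ramsey.** Let $S\subseteq\mathbb B^{<\omega}$ be a nonempty tree whose successor sets are positive. By $(*)$ they are all $\delta$-dense for one $\delta$. List the $\delta$-cells as $R_0,R_1,\dots$, and recursively choose
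$$x(n)\in\operatorname{succ}_S(x{\restriction}n)\cap R_n.$$
Then $x$ is a branch of $S$, and its range is $\delta$-dense.

**The sets $N_\alpha$.** Since $T_\alpha$ is countable, some $t_\alpha\in T_\alpha$ equals $e_\beta{\restriction}\alpha$ for uncountably many $\beta$. So $t_\alpha$ has extensions on all higher levels. Put
$$N_\alpha=[\{t_\alpha\},\emptyset]=\{C\in\mathbb B:C\cap K_{t_\alpha}=\emptyset\}.$$
If $\eta\ge\alpha$ and $s\in T_\eta$ extends $t_\alpha$, then $\emptyset\ne K_s\subseteq K_{t_\alpha}$. So $N_\alpha$ misses the $\eta$-cell $[\{s\},\Lambda]$. By $(*)$, $N_\alpha\in\mathcal I$.

Now let $X$ be positive. The countably many sets $X\setminus u$, with $u$ finite, are positive, and hence are $\delta$-dense for one $\delta$. For $\alpha\ge\delta$ they all meet the $\alpha$-cell $N_\alpha$. Thus $X\cap N_\alpha$ is infinite for all $\alpha\ge\delta$.

It follows that $\mathcal I$ and all its restrictions are tight. This proves the main assertion of Theorem A and items (1) and (2). Item (3) is the following well-known consequence of selectivity.

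**Lemma 4.** *No restriction of a selective ideal is Katětov above a tall analytic or coanalytic ideal.*

*Proof.* We use Mathias' theorem [M] (see also [T, Chapter 7]): if $X$ is positive for a selective ideal and $\mathcal Y\subseteq[X]^\omega$ is analytic, then there is a positive $Y\subseteq X$ such that $[Y]^\omega$ is contained in or disjoint from $\mathcal Y$. By symmetry, the same holds for coanalytic $\mathcal Y$.

Let $\mathcal J$ be a tall analytic or coanalytic ideal, and let $f:X\to\bigcup\mathcal J$. Apply the theorem to $\mathcal Y=\{Y\in[X]^\omega:f[Y]\in\mathcal J\}$. By tallness, every infinite subset of $X$ has a subset in $\mathcal Y$. So there is a positive $Y$ with $f[Y]\in\mathcal J$. Then $f^{-1}[f[Y]]$ is positive, and $f$ is not a Katětov map. ∎

This completes the proof of Theorem A.

**Remark 5.** The example of [DFGH] does not satisfy Theorem A. Let $Z$ be any countable zero-dimensional Hausdorff space without isolated points. Countably many clopen sets separate its points, so there is a continuous injection $f:Z\to2^\omega$.

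The sets $A\subseteq Z$ for which $f[A]$ has finitely many accumulation points form a tall analytic ideal $\mathcal J$. The closure in $Z$ of such an $A$ has only finitely many non-isolated points, so $A$ is nowhere dense. Hence every restriction of the nowhere dense ideal of $Z$ is Katětov above $\mathcal J$. By Lemma 4, none of these restrictions is selective.

## 3. Proof of Theorem B

The implication (2)⇒(3) is immediate.

### Proof of (3)⇒(1)

Suppose $\omega_1^{L[a]}=\omega_1$. Construct $\langle e_\alpha:\alpha<\omega_1\rangle$ in $L[a]$, always taking the $<_{L[a]}$-least possible next term. The map $\alpha\mapsto e_\alpha$ is then $\Sigma_1$-definable from $a$ over the set $\mathrm{HC}$ of hereditarily countable sets.

Each $C\in\mathbb B$ is determined by a set of linear orders on some $m\in\omega$, so $\mathbb B$ is recursively identified with $\omega$. The restrictions to $m$ of the members of $K_t$ are exactly the orders in which $m\cap\operatorname{ran}t$ comes first, ordered according to $t$. Thus the statement "$X$ is $\delta$-dense" is absolute and is $\Delta_1$ over $\mathrm{HC}$ in $X$ and $e_\delta$.

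So $\mathcal I^+$ is $\Sigma_1$ over $\mathrm{HC}$ in $a$, that is, $\Sigma^1_2(a)$ [J, Chapter 25]. By Section 2, $\mathcal I$ is a tight $+$-Ramsey $\Pi^1_2(a)$ ideal. ∎

### Proof of (1)⇒(2)

We need two known facts (compare [H] and [Gr]), and include their proofs.

**Lemma 6.** *If no restriction of $\mathcal J$ is tight, then $\mathcal J\le_K\mathsf{nwd}$.*

*Proof.* Every positive set has countably many positive subsets such that each $A\in\mathcal J$ has finite intersection with one of them. Closing this family under removal of finite sets, we may replace "finite" by "empty". Iterating, we get positive sets $X_s$ ($s\in\omega^{<\omega}$) with $X_{s^\frown n}\subseteq X_s$, such that for all $s$ and all $A\in\mathcal J$, some $X_{s^\frown n}$ misses $A$.

Enumerate $\mathbb Q=\{q_k:k\in\omega\}$. Starting from $O_\emptyset=\mathbb Q$, choose nonempty open intervals $O_{s^\frown n}\subseteq O_s\setminus\{q_{|s|}\}$ ($n\in\omega$) that are pairwise disjoint, have length at most $2^{-|s|}$, and have union dense in $O_s$.

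For each rational $q$ there is a longest $s$ with $q\in O_s$. Choose $f(q)\in X_s$ for that $s$. Then $f[O_s]\subseteq X_s$ for all $s$.

Let $A\in\mathcal J$. Every nonempty open set contains some $O_s$, and hence contains some $O_{s^\frown n}$ disjoint from $f^{-1}[A]$. So $f^{-1}[A]$ is nowhere dense. ∎

**Lemma 7.** *Let $\mathcal J$ be a weakly selective ideal on $\omega$. Every nonempty tree $S\subseteq\omega^{<\omega}$ whose successor sets are in $\mathcal J^*$ has a branch with positive range.*

*Proof.* Let $G_n$ be the set of $m>n$ that belong to $\operatorname{succ}_S(s)$ for every strictly increasing $s\in S$ with all values at most $n$. The sets $G_n\in\mathcal J^*$ decrease and have empty intersection.

Let $Y\subseteq G_0$ be a positive partial selector of the sets $G_n\setminus G_{n+1}$. Each $Y\setminus G_n$ is finite, so there are $0=k_0<k_1<\cdots$ with $Y\setminus k_{j+1}\subseteq G_{k_j}$.

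Choose a positive $Z\subseteq Y$ that meets each interval $[k_j,k_{j+1})$ at most once, and does so only for $j$ of one parity. If $m<m'$ are in $Z$, then $m'\in G_m$. So the increasing enumeration of $Z$ is a branch of $S$. ∎

Assume (1). Weak selectivity and the two pointclasses are preserved by restriction. By Lemma 6, it therefore suffices to show that a weakly selective $\Sigma^1_2(a)$ or $\Pi^1_2(a)$ ideal $\mathcal J$ on $\omega$ is not tight.

Let $M=L[a]$. By Shoenfield absoluteness, the definition of $\mathcal J$ defines $\mathcal J\cap N$ in every inner model $N\supseteq M$. In particular, $\mathcal F=\mathcal J^*\cap M$ belongs to $M$ and is a filter there. Its positive sets in $M$ are the members of $\mathcal J^+\cap M$.

In $M$, let $\mathbb P$ be Laver forcing with $\mathcal F$. Its conditions are trees with a stem whose successor sets, from the stem on, are in $\mathcal F$. Let $\dot g$ name the generic real.

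By (1), $\omega_1$ is inaccessible in $M$. So $\mathcal J^+\cap M$ is countable, and the dense open subsets of $\mathbb P$ in $M$ can be listed as $D_0,D_1,\dots$. A decreasing sequence of conditions meeting every $D_n$ generates an $M$-generic filter, whose generic real is the union of the stems.

*Claim 1. Some $p\in\mathbb P$ forces $\operatorname{ran}\dot g\notin\mathcal J$.*

Suppose instead that $\operatorname{ran}\dot g\in\mathcal J$ is forced. Define a tree $S$ and conditions $p_s\in D_{|s|}$ ($s\in S$), starting with any $p_\emptyset\in D_0$. If $p_s$ has stem $u$, let $\operatorname{succ}_S(s)=\operatorname{succ}_{p_s}(u)$. For $n$ in this set, choose $p_{s^\frown n}\le p_s$ in $D_{|s|+1}$ with stem extending $u^\frown n$.

Each branch $x$ of $S$ gives a generic real $g$ with $\operatorname{ran}x\subseteq\operatorname{ran}g$. By absoluteness, $\operatorname{ran}g\in\mathcal J$. This contradicts Lemma 7 and proves Claim 1.

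Suppose now that $\mathcal J$ is tight. Choose $A\in\mathcal J$ meeting every member of $\mathcal J^+\cap M$.

*Claim 2. For all $q\in\mathbb P$ and $n$, there is $r\le q$ in $D_n$ whose stem extends the stem of $q$ only by elements of $A$.*

We use a rank argument in the style of [BD]. Work in $M$, and consider only the nodes of $q$ from its stem on. Let $R_0$ consist of the stems of the conditions $r\le q$ in $D_n$. For $\xi>0$, put $t\in R_\xi$ if $\{i:t^\frown i\in\bigcup_{\zeta<\xi}R_\zeta\}$ is $\mathcal F$-positive. Let $R=\bigcup_\xi R_\xi$, and call the least $\xi$ with $t\in R_\xi$ the rank of $t$.

If $t\notin R$, then $\{i:t^\frown i\in q\setminus R\}\in\mathcal F$. So if the stem of $q$ were outside $R$, some $q'\le q$ would have no node in $R$. Such a $q'$ has no extension in $D_n$, which is impossible. Hence the stem is in $R$.

By the choice of $A$, every node $t$ of positive rank has a successor $t^\frown i$ of smaller rank with $i\in A$. In finitely many such steps we reach $R_0$. This proves Claim 2.

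Apply Claim 2 repeatedly below the condition $p$ of Claim 1. We obtain a generic real $g$ with $\operatorname{ran}g\setminus A$ finite. By absoluteness $\operatorname{ran}g\notin\mathcal J$, contradicting $A\in\mathcal J$. ∎

### Consistency strength

By [GN], all ideals satisfy the dichotomy in Solovay's model of ZF + DC, obtained from the Lévy collapse of an inaccessible. This model contains all reals and all projective ideals of the collapse. Since the dichotomy for a given ideal quantifies only over reals, all projective ideals satisfy it in the collapse. This gives both upper bounds.

Conversely, each of the two theories implies (1). For the ZFC theory this was proved above. In ZF + DC, suppose $\omega_1^{L[a]}=\omega_1$ and define $\mathcal I$ as in the proof of (3)⇒(1).

For every real $b$, the ZFC model $L[a,b]$ has the true $\omega_1$, and its version of $\mathcal I$ is $\mathcal I\cap L[a,b]$. Each instance of the ideal axioms, of tightness, or of the $+$-Ramsey property is coded by a real $b$. So it holds by Section 2 applied in $L[a,b]$. Hence $\mathcal I$ violates the dichotomy.

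Finally, (1) and the regularity of $\omega_1$ imply that $\omega_1$ is inaccessible in $L$. ∎

## 4. Proof of Theorem C

Let $V\models\mathrm{CH}$, and let $V_\alpha$ ($\alpha\le\omega_2$) denote the stages of the countable support iteration of Laver forcing $\mathbb L$. The Laver model is $V_{\omega_2}$. Laver trees consist of strictly increasing sequences, and $\ell_\alpha$ is the Laver real added over $V_\alpha$.

A family $\mathcal S$ is *$\omega$-splitting* if for any infinite sets $X_n$ ($n\in\omega$) there is $Y\in\mathcal S$ such that all the sets $X_n\cap Y$ and $X_n\setminus Y$ are infinite.

For $\alpha<\omega_2$, the model $V_{\omega_2}$ is again a Laver model over $W=V_\alpha$ [L]. We use the following known facts about $V_{\omega_2}$.

- **(F1)** $\mathfrak b=\omega_2$, and every countable subset of $W$ is contained in a set that belongs to $W$ and is countable there [L, BJ].
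- **(F2)** *The Laver property* [BJ]. If $\langle P_n\rangle\in W$ is a sequence of finite sets and $x\in\prod_nP_n$, then there is $H\in W$ with $x(n)\in H(n)\subseteq P_n$ and $|H(n)|\le2^n$ for all $n$.
- **(F3)** *Dow* [D]. Every family that is $\omega$-splitting in $W$ remains $\omega$-splitting.
- **(F4)** *Judah and Shelah* [JS]. The set $2^\omega\cap W$ is not Lebesgue null.
- **(F5)** *Reflection* (see [BS]). For every $\mathcal J\subseteq\mathcal P(\omega)$ and every function $\Phi$ from reals to reals, there is $\beta<\omega_2$ such that $\mathcal J\cap V_\beta\in V_\beta$ and the reals of $V_\beta$ are closed under $\Phi$.

We also use *pure decision* for $\mathbb L$: a name for an element of a fixed finite set can be decided without extending the stem [L].

A *$k$-sequence* is an infinite sequence $\langle s_i\rangle$ of pairwise disjoint, possibly empty, sets of size at most $k$. A *bounded sequence* is a $k$-sequence for some $k$. A set $A$ *captures* the sequence if $s_i\subseteq A$ for infinitely many $i$.

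Call an ideal *tuple-hitting* if every countable family of bounded sequences is captured by a single member of the ideal. An $\omega$-hitting ideal has this property for $1$-sequences.

The next lemma refines the argument for P-ideals in [DFGH].

**Lemma 8.** *Let $\mathcal J$ be an ideal on $\omega$ and $k\in\omega^\omega$. Suppose that either $\mathcal J$ is tuple-hitting, or $\mathcal J$ is $\omega$-hitting and $k\equiv1$. If $\mathbb L$ forces*
$$\dot H(n)\subseteq[\dot\ell(n),\dot\ell(n+1))\quad\text{and}\quad|\dot H(n)|\le k(n)\quad\text{for all }n,$$
*then it forces that $\bigcup_n\dot H(n)$ is contained in a member of $\mathcal J$.*

*Proof.* Let $p\in\mathbb L$, let $n_0\ge|\operatorname{stem}p|$, and put $E=\{n_0,n_0+2,n_0+4,\dots\}$. We find $A\in\mathcal J$ and $q\le p$ with the same stem such that $q\Vdash\dot H(n)\subseteq A$ for all $n\in E$. Doing this for both parities suffices, since $\mathcal J$ contains the finite sets.

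Go through $n\in E$ in increasing order. For each node $v$ of length $n+2$, use pure decision to shrink the tree above $v$ so that it decides $\dot H(n)$ to be some $h(v)\subseteq[v(n),v(n+1))$. Each successor set is shrunk only finitely often, so the result is a Laver tree.

Next, for each $n\in E$, thin the tree in two steps.

- For each node $u$ of length $n+1$, the sets $h(u^\frown j)$ have size at most $k(n)$. Keep infinitely many successors for which these sets form a $\Delta$-system, and call its root $d(u)$. Put $d(u^\frown j)=h(u^\frown j)\setminus d(u)$.
- For each node $t$ of length $n$, the finite set $d(t^\frown i)$ is contained in $[i,\infty)$. Keep infinitely many successors for which these sets are pairwise disjoint.

Now for $n\in E$ and $|v|\in\{n,n+1\}$, the sequence $\langle d(v^\frown i):i\in\operatorname{succ}(v)\rangle$ is a $k(n)$-sequence. Choose $A\in\mathcal J$ capturing all these countably many sequences. At each node $v$ of length at least $n_0$, keep only the successors with $d(v^\frown i)\subseteq A$. This gives a Laver tree $q$.

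For $n\in E$ and $t^\frown i^\frown j\in q$ with $|t|=n$, we have
$$h(t^\frown i^\frown j)=d(t^\frown i)\cup d(t^\frown i^\frown j)\subseteq A.$$
So $q$ is as required. ∎

A *partial selector* of a sequence $\langle P_n\rangle$ is a subset of $\bigcup_nP_n$ meeting each $P_n$ at most once. The following lemma lets us pass from single points to tuples.

**Lemma 9.** *Let $W=V_\alpha$ with $\alpha<\omega_2$. Let $\langle P_n\rangle\in W$ partition a cofinite subset of $\omega$ into finite sets, and let $\mathcal S$ be the set of its partial selectors in $W$. In $V_{\omega_2}$, let $X$ be any partial selector. Then every countable family of bounded sequences of subsets of $X$ is captured by one member of $\mathcal S$.*

*Proof.* A diagonal construction shows that $\mathcal S$ is $\omega$-splitting in $W$. By (F3), every infinite set in $V_{\omega_2}$ has infinite intersection with a member of $\mathcal S$.

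We may replace each given sequence by a subsequence. First arrange that its terms have constant size. Then apply the preceding observation successively to their first elements, their second elements, and so on. In this way we arrange that the union of each sequence is covered by finitely many members of $\mathcal S$. By (F1), a single sequence $\langle Y_m:m\in\omega\rangle\in W$ of members of $\mathcal S$ lists all the sets used.

For $y\in\omega^\omega$, define the partial selector
$$Y(y)=\bigcup_n\,(Y_{y(n)}\cap P_n).$$
Choose the values $y(n)$ independently at random, with $\Pr(y(n)=m)=2^{-m-1}$.

Consider one of our sequences, say with $|s_i|\le k$ and $s_i\subseteq Y_0\cup\dots\cup Y_r$ for all $i$. Since $X$ is a partial selector, distinct points of $\bigcup_is_i$ lie in distinct sets $P_n$. Hence the events "$s_i\subseteq Y(y)$" are independent, and each has probability at least $2^{-k(r+1)}$. By the Borel–Cantelli lemma, infinitely many of them occur almost surely. So almost surely $Y(y)$ captures all of our countably many sequences.

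The random $y$ can be read off a fair coin-tossing sequence, as the numbers of zeros immediately preceding the successive ones. By (F4), some successful $y$ therefore belongs to $W$. For this $y$ we have $Y(y)\in\mathcal S$. ∎

### Proof of Theorem C(1)

Suppose that $\mathcal J$ is an $\omega$-hitting $Q^+$ ideal on $\omega$ in $V_{\omega_2}$. Apply (F5) with a function that chooses hitting sets. We get $\alpha$ such that $\mathcal J\cap V_\alpha$ belongs to $V_\alpha$ and is an $\omega$-hitting ideal there. Put $P_n=[\ell_\alpha(n),\ell_\alpha(n+1))$. By Lemma 8, every partial selector of $\langle P_n\rangle$ in $V_{\alpha+1}$ belongs to $\mathcal J$.

Since $\mathcal J$ is $Q^+$, there is a positive partial selector $X\in V_{\omega_2}$ of $\langle P_n\rangle$. By Lemma 9 with $W=V_{\alpha+1}$, the ideal $\mathcal J|X$ is tuple-hitting. Let $\mathcal J'$ be a copy of $\mathcal J|X$ on $\omega$. It is tuple-hitting and $Q^+$.

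By (F5) again, choose $\beta$ such that $\mathcal J'\cap V_\beta$ belongs to $V_\beta$ and is tuple-hitting there. Put $P'_n=[\ell_\beta(n),\ell_\beta(n+1))$.

Let $Z\in V_{\omega_2}$ be any partial selector of $\langle P'_n\rangle$. By (F2), there is $H\in V_{\beta+1}$ with $H(n)\subseteq P'_n$, $|H(n)|\le2^n$ and $Z\subseteq\bigcup_nH(n)$. By Lemma 8 over $V_\beta$, we have $Z\in\mathcal J'$. So $\mathcal J'$ is not $Q^+$, a contradiction. ∎

### Proof of Theorem C(2)

The *width* of $B\subseteq\Delta$ is the supremum of the sizes of its intersections with the columns. Thus $\mathcal{ED}_{\rm fin}$ consists of the sets of finite width.

The family $\mathcal E=\mathcal{ED}_{\rm fin}\cap V$ has size $\omega_1$, is closed under finite unions, and is $\omega$-splitting in $V$. By (F3), the ideal $\mathcal J$ that it generates in $V_{\omega_2}$ is $\omega$-hitting. Suppose that $f:\Delta\to\Delta$ witnesses $\mathcal{ED}_{\rm fin}\le_K\mathcal J$.

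Fix $w\in\omega$. The preimage of any finite union of columns has finite width. So we can recursively choose sets $s_{w,i}$ ($i\in\omega$), each consisting of $w+1$ points of a single column, such that no column meets $f[s_{w,i}]$ for two different $i$.

The set $\bigcup_if[s_{w,i}]$ has width at most $w+1$, so it is a union of $w+1$ sets of width at most $1$. List all these sets, for all $w$, as $A_0,A_1,\dots$.

If $B\in\mathcal E$ has width $w$, then every $s_{w,i}$ has a point outside $B$. Hence for some $k(B)$ the set
$$E_B=A_{k(B)}\cap f[\Delta\setminus B]$$
is infinite. Since $|\mathcal E|<\mathfrak b$, we can group the columns into consecutive finite blocks $C_0,C_1,\dots$ so that each $E_B$ meets all but finitely many $C_j$.

Let $\pi:\omega\to\omega$ take every value infinitely often, and put
$$A=\bigcup_j\,(A_{\pi(j)}\cap C_j).$$
Then $A$ has width at most $1$ and meets every $E_B$. So $A\in\mathcal{ED}_{\rm fin}$, while $f^{-1}[A]\not\subseteq B$ for every $B\in\mathcal E$. Thus $f^{-1}[A]\notin\mathcal J$, a contradiction. ∎
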